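\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,textwidth=6.5in,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{array}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniqueness in capacitance--voltage profiling]
{Analytic continuation and global uniqueness in capacitance--voltage profiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

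\begin{document}

\begin{abstract}
Doping profiles of semiconductors are routinely inferred from capacitance--voltage measurements, but it has remained open whether these data determine the profile in the nonlinear Poisson--Boltzmann model.
We prove that they do in two settings.
For a layered device with both types of carriers, an arbitrarily short piece of the capacitance--voltage curve determines a piecewise H\"older profile among all bounded measurable ones.
It also determines the oxide capacitance, the voltage offset, the thickness and the back contact.
In any dimension, the capacitance of one electrode, as a function of the voltages on finitely many suitable electrodes, determines a bounded measurable profile of a unipolar or junction device.
For a simply connected planar device, any three disjoint boundary contacts suffice.
Both proofs continue the measurements to complex voltages.
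The first moves a singularity of the potential into the device, and the second turns the data into the Fourier transform of a measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $0<L\le\infty$ and $\kappa\ge0$, and let $C\in L^\infty(0,L)$ be real valued.
In scaled variables, the equilibrium electrostatic potential in a semiconductor layer with doping profile $C$ solves the Poisson--Boltzmann equation
\begin{equation}\label{eq:pb}
  u''=f(u)-C(x)\quad\text{in }(0,L),
  \qquad f(u)=e^u-\kappa e^{-u};
\end{equation}
see~\cite{MRS}.
The two exponentials are the densities of electrons and holes.
The model is called unipolar if $\kappa=0$ and bipolar if $\kappa>0$.
A fixed condition is imposed at $x=L$, and a voltage $V$ is applied to a gate at $x=0$:
\begin{equation}\label{eq:gate}
  u(0)-\alpha u'(0)=V-V_{\mathrm o}.
\end{equation}
Here $\alpha\ge0$ is the reciprocal capacitance of the gate oxide and $V_{\mathrm o}$ is a voltage offset.
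The gate charge and the quasi-static capacitance are
\begin{equation}\label{eq:capacitance}
  Q(V)=-u'(0),\qquad \mathsf c(V)=Q'(V).
\end{equation}
Capacitance--voltage profiling is the recovery of $C$ from $\mathsf c$.
The underlying uniqueness question is whether, for two devices,
\begin{equation}\label{eq:question}
  \mathsf c_1=\mathsf c_2\quad\Longrightarrow\quad C_1=C_2.
\end{equation}
The same question arises in higher dimensions, where a device has finitely many terminals and only total charges are measured.

In this paper we prove~\eqref{eq:question} for layered devices, and we prove its counterpart for devices with finitely many electrodes in every dimension.
The measurements are needed only on an arbitrarily small open set of voltages.
The profiles may change sign and have jumps, and they are not assumed to be analytic, ordered, or close to one another.

The classical inversion formula goes back to Schottky~\cite{Schottky}.
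It rests on the depletion approximation, in which the carriers are absent up to a sharp front and neutralize the doping beyond it.
The true front is spread over a Debye length, and the formula fails for profiles that vary on this scale~\cite{KMK,JP}.
This led to numerical inversion of the full equation in one and two dimensions~\cite{Ouwerling,KFBS}.
Khalil~\cite[Section~4.9.4]{Khalil} gave numerical evidence that some of the Debye length limitations come from the approximations and are not inherent in the measurement.
Our first theorem shows that exact data carry no such limitation.

The mathematical study of identifiability for doping profiles was developed by Burger, Engl, Markowich and Pietra~\cite{BEMP}; see also~\cite{BELM,LMZ}.
A central tool there is linearization at zero bias, which relates current measurements to the inverse conductivity problem.
For one-dimensional drift--diffusion devices with two Ohmic contacts, nonuniqueness results are recorded in~\cite[Proposition~7]{BELM}.
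They concern a different experiment from the gated one in~\eqref{eq:gate}.
A recent Bayesian treatment of the Poisson--Boltzmann model is given in~\cite{YTM}.
We know of no earlier uniqueness theorem for general nonanalytic profiles from the data~\eqref{eq:capacitance}.

The problem is also an inverse source problem for a semilinear elliptic equation.
In dimensions at least two, such equations have been studied by first and higher order linearization~\cite{IS,FO,LLLS,JNS}.
The closest result is due to Liimatainen and Lin~\cite{LL}, who showed that a nonlinearity can remove the gauge freedom of the linear source problem.
In particular, it follows from their work that the Dirichlet-to-Neumann map of $\Delta u=e^u-C$ determines a H\"older continuous $C$.
For power nonlinearities, Salo and Tzou~\cite{ST} reduced the output to a single scalar.
These results use an infinite-dimensional family of boundary values and the completeness of products of solutions.
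Here the boundary values form a finite-dimensional family, so each order of linearization provides only finitely many numbers.
We use instead the analytic dependence of the data on the voltages, which holds however rough the profile is.

\subsection{Main results}\label{subsec:main}

The constant $\kappa\ge0$ is fixed and known throughout.

\subsubsection{Layered devices}

We begin with the devices and profiles that appear in the first theorem.

\begin{definition}\label{def:layered}
A \emph{layered device} consists of a thickness $L\in(0,\infty]$, a real profile $C\in L^\infty(0,L)$, numbers $\alpha\ge0$ and $V_{\mathrm o}\in\R$, and a \emph{back condition}.
If $L<\infty$, the back condition is
\begin{equation}\label{eq:back}
  u(L)\cos\beta+u'(L)\sin\beta=b
\end{equation}
for some $\beta\in[0,\pi/2]$ and $b\in\R$.
If $L=\infty$, it is that $u$ be bounded at infinity.
When $L=\infty$ and $\kappa=0$, we also require $\operatorname{ess\,inf}C>0$.
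\end{definition}

For such a device, the problem~\eqref{eq:pb}--\eqref{eq:gate} with the back condition has exactly one solution for each $V\in\R$; see Subsection~\ref{subsec:real}.

\begin{definition}\label{def:dini}
A profile $C$ is \emph{right Dini at} $x_0\in[0,L)$ if, on some interval $[x_0,x_0+\delta]$, it agrees almost everywhere with a function whose modulus of continuity $\varpi$ satisfies $\int_0^\delta\varpi(t)t^{-1}\dd t<\infty$.
It is \emph{right Dini} if this holds at every $x_0\in[0,L)$.
\end{definition}

Piecewise H\"older continuous profiles are right Dini.
This includes all smooth profiles and all profiles with finitely many abrupt junctions between smooth layers.

\begin{theorem}\label{thm:layered}
Consider two layered devices with profiles $C_1,C_2$ and capacitances $\mathsf c_1,\mathsf c_2$.
Assume that $C_1$ is right Dini.
If
\begin{equation}\label{eq:data-layered}
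  \mathsf c_1(V)=\mathsf c_2(V)\qquad\text{for all $V$ in a nonempty open interval},
\end{equation}
then $L_1=L_2$ and
\[
  C_1=C_2\qquad\text{almost everywhere}.
\]
Moreover, $\alpha_1=\alpha_2$, $V_{\mathrm o,1}=V_{\mathrm o,2}$, and the two back conditions coincide.
\end{theorem}

\begin{remark}
The second profile is only assumed to be bounded and measurable.
The nonlinearity is essential: if $f$ is replaced by an increasing affine function, then $\mathsf c$ is a constant that does not depend on $C$.
\end{remark}

\subsubsection{Devices with finitely many electrodes}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected Lipschitz domain.
The semiconductor occupies a nonempty open set $S\subset\Omega$, and the rest of $\Omega$ is an insulator.
The permittivity $\epsilon\in L^\infty(\Omega)$ has a positive lower bound.
The potential is prescribed on a closed set $\Gamma_D\subset\partial\Omega$ of positive surface measure, and the remaining boundary is insulated.
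Write $H^1_D$ for the space of functions in $H^1(\Omega)$ with zero trace on $\Gamma_D$, and set
\[
  a(u,\varphi)=\int_\Omega\epsilon\nabla u\cdot\nabla\varphi\dd x.
\]

\begin{definition}\label{def:electrodes}
An \emph{electrode system} is a map $h=(h_1,\dots,h_N)$ whose components belong to $H^1(\Omega)\cap L^\infty(\Omega)$, are positive in $\Omega$, and satisfy $a(h_j,\varphi)=0$ for all $\varphi\in H^1_D$.
It is \emph{separating} if $h:\Omega\to\R^N$ is injective outside a set of measure zero.
\end{definition}

Thus $h_j$ is the potential produced in the absence of charges by a unit voltage on the $j$-th electrode.
It is continuous in $\Omega$ by elliptic regularity.

Fix $\theta\in\R^N$ with $\theta_1=0$.
For $V\in\R^N$, let $u$ be the bounded weak solution of
\begin{equation}\label{eq:pb-d}
  \operatorname{div}(\epsilon\nabla u)=1_S\bigl(e^u-\kappa e^{\theta\cdot V-u}-C\bigr),
  \qquad u-b-V\cdot h\in H^1_D,
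\end{equation}
with zero flux on $\partial\Omega\setminus\Gamma_D$.
The number $\theta\cdot V$ is the quasi-Fermi potential of the holes, and that of the electrons is zero.
The choice $\theta=0$ describes thermal equilibrium.
The choice $\theta=e_N$ is the usual zero-current model of a biased junction whose $p$-side is contacted by the last electrode.

We regard $\Omega,S,\epsilon,\Gamma_D,h$ and $\theta$ as known.
A \emph{device} is a pair consisting of a real profile $C\in L^\infty(S)$ and a real built-in potential $b\in H^1(\Omega)\cap L^\infty(\Omega)$, both unknown.
We measure the capacitance of the first electrode,
\begin{equation}\label{eq:capacitance-d}
  \mathsf c(V)=\frac{\partial Q}{\partial V_1},
  \qquad
  Q(V)=a(u,h_1)+\int_S\bigl(e^u-\kappa e^{\theta\cdot V-u}-C\bigr)h_1\dd x.
\end{equation}
By Green's formula, $Q$ is the boundary flux of $\epsilon\nabla u$ weighted by $h_1$.

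Let $G$ be the Green operator, defined by $Gg\in H^1_D$ and $a(Gg,\varphi)=\int_\Omega g\varphi\dd x$ for $\varphi\in H^1_D$.
Let $\psi$ be the potential of the device without carriers:
\begin{equation}\label{eq:psi}
  \psi-b\in H^1_D,\qquad a(\psi,\varphi)=\int_SC\varphi\dd x\quad(\varphi\in H^1_D).
\end{equation}

\begin{theorem}\label{thm:electrodes}
Let $h$ be a separating electrode system, and let $(C_1,b_1)$ and $(C_2,b_2)$ be two devices.
Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The model is unipolar: $\kappa=0$.
\item The last electrode biases a junction: $N\ge2$, $\theta=e_N$, and $h_N<1$ in $\Omega$.
\item Both devices are depleted at some voltage $V^0\in\R^N$, in the sense that
\begin{equation}\label{eq:depletion}
  \Bigl\|G\Bigl(1_S\bigl(e^{\psi_j+V^0\cdot h}+\kappa e^{-\psi_j+V^0\cdot(\theta-h)}\bigr)\Bigr)\Bigr\|_{L^\infty(\Omega)}<\frac14,
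  \qquad j=1,2.
\end{equation}
\end{enumerate}
If
\begin{equation}\label{eq:data-d}
  \mathsf c_1(V)=\mathsf c_2(V)\qquad\text{for all $V$ in a nonempty open subset of }\R^N,
\end{equation}
then $C_1=C_2$ almost everywhere in $S$.
\end{theorem}

There is no smallness assumption in cases (i) and (ii).
In case (iii), the voltage $V^0$ need not be among those at which measurements are made.
The next result provides separating systems in every dimension.

\begin{corollary}\label{cor:configurations}
The following electrode systems are separating.
For each of them, \eqref{eq:data-d} therefore implies $C_1=C_2$ under any one of the conditions \textup{(i)--(iii)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Omega$ is an interval, $\Gamma_D=\partial\Omega$, $N=1$, and $h_1$ has the boundary values $1$ and $0$.
\item $\Omega\subset\R^2$ is simply connected, $\Gamma_D$ is the union of any three disjoint nondegenerate closed arcs $\Gamma_0,\Gamma_1,\Gamma_2$, $N=2$, and $h_j=\delta_{ij}$ on $\Gamma_i$.
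\item $d\ge2$, $\partial\Omega$ is smooth, $\epsilon\in C^\infty(\overline\Omega)$, $\Gamma_D=\partial\Omega$, and $N=d+1$.
The boundary values of $h_1,\dots,h_N$ are suitably chosen nonnegative smooth functions supported in arbitrarily prescribed nonempty open subsets $\Gamma_1,\dots,\Gamma_N$ of $\partial\Omega$.
\end{enumerate}
A separating system remains separating when further electrodes are added.
\end{corollary}

\begin{remark}
In case (b) one has $0<h_2<1$, so condition (ii) holds with $\theta=(0,1)$.
This is a gated diode, with an $n$-contact $\Gamma_0$, a gate $\Gamma_1$ and a $p$-contact $\Gamma_2$.
Its gate capacitance, as a function of the gate voltage and the junction bias, determines an arbitrary bounded two-dimensional profile.
\end{remark}

\subsection{Summary and organization}

Table~\ref{tab:results} compares the results.
They concern exact data and Boltzmann statistics, and we make no claim about stability.
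For bipolar devices in thermal equilibrium that do not satisfy~\eqref{eq:depletion}, uniqueness is obtained only in the setting of Theorem~\ref{thm:layered}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|>{\raggedright\arraybackslash}p{0.15\textwidth}|>{\raggedright\arraybackslash}p{0.24\textwidth}|>{\raggedright\arraybackslash}p{0.27\textwidth}|>{\raggedright\arraybackslash}p{0.21\textwidth}|}
\hline
\textbf{Result}&\textbf{Profiles}&\textbf{Device}&\textbf{Voltages varied}\\ \hline
Thm.~\ref{thm:layered}&One right Dini, the other bounded&Layered; any $\kappa$; thickness and contacts unknown&One\\ \hline
Thm.~\ref{thm:electrodes}, Cor.~\ref{cor:configurations}&Both bounded&Any dimension; unipolar, junction, or depleted&$d$ if $d\le2$, and $d+1$ in general\\ \hline
\end{tabular}
\medskip
\caption{Hypotheses and data in the two settings.}\label{tab:results}
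\end{table}

Section~\ref{sec:layered} treats layered devices.
As $V\to+\infty$, the potential tends to a solution that blows up at the gate.
Continuation to complex voltages moves the singularity into the device, and the branching around it measures the doping.
Section~\ref{sec:electrodes} treats finitely many electrodes.
There the continuation starts from a depleting voltage and proceeds in imaginary directions.

\section{Uniqueness for layered devices}\label{sec:layered}

Here we prove Theorem~\ref{thm:layered}.
Subsection~\ref{subsec:real} introduces coordinates adapted to blow-up.
Subsection~\ref{subsec:complex} constructs complex solutions that pass close to a singularity.
Subsection~\ref{subsec:local} compares their actions for two devices and recovers the profile near the gate.
Subsection~\ref{subsec:stripping} identifies the contacts and extends the recovery to the whole device.

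\subsection{Real solutions and blow-up coordinates}\label{subsec:real}

Fix a layered device.
A real solution of~\eqref{eq:pb} on an interval with right endpoint $L$ is called \emph{admissible} if it satisfies the back condition.

\begin{lemma}\label{lem:real}
Let $0\le x_0<L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $v\in\R$ there is exactly one admissible solution on $[x_0,L)$ with $u(x_0)=v$.
It depends real analytically on $v$ in $W^{2,\infty}(x_0,L)$, and $\phi=\partial_vu$ satisfies $\phi>0>\phi'$ on $[x_0,L)$.
\item As $v\to+\infty$, these solutions increase to an admissible solution $u^\infty$ on $(x_0,L)$, and $u^\infty(x)\to+\infty$ as $x\downarrow x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L=\infty$, large positive and negative constants are super- and subsolutions.
If $L<\infty$, let $u_0$ be the affine function satisfying both boundary conditions, and let $u_1\ge0$ solve $-u_1''=1$ with the homogeneous conditions.
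Then $u_0\pm tu_1$ are super- and subsolutions for large $t$.
This gives existence.

Let $\phi\not\equiv0$ solve $\phi''=p\phi$, with $p>0$, and satisfy the homogeneous back condition.
Then $(\phi\phi')'=\phi'^2+p\phi^2>0$.
If $L<\infty$, we have $\phi\phi'\le0$ at $L$.
If $L=\infty$, then $\phi^2$ is convex and bounded, so $\phi\phi'\le0$ everywhere.
In both cases
\begin{equation}\label{eq:sign}
  \phi\phi'<0\qquad\text{on }[x_0,L).
\end{equation}
Applied to the difference of two solutions, this proves uniqueness.
Since $\inf f'(u)>0$, the linearized boundary value problem is invertible from $W^{2,\infty}$ to $L^\infty$.
The analytic implicit function theorem and~\eqref{eq:sign} now give (i).

For (ii) we use the barrier argument of Keller and Osserman~\cite{Keller,Osserman}.
On an interval $(x_1-\delta,x_1+\delta)\Subset(x_0,L)$, the function $t-2\log(\delta^2-(x-x_1)^2)$ is a supersolution for large $t$ and is infinite at the endpoints.
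Hence $u(x_1)$ increases to a finite limit as $v\to\infty$.
By (i) at $x_1$, the limit function is admissible on $[x_1,L)$.
It dominates all the solutions in (i), so it tends to $+\infty$ at $x_0$.
\end{proof}

For the solution in (i), write
\[
  q(x_0,v)=-u'(x_0).
\]
This function is real analytic in $v$, with $\partial_vq>0$.
The gate condition reads $V=V_{\mathrm o}+v+\alpha q(0,v)$, which defines a real analytic diffeomorphism $v\mapsto V$ of $\R$.
Thus $Q$ and $\mathsf c$ are well defined and real analytic on $\R$.

We next use the blow-up solutions of the undoped equation as coordinates.
Let $W(\tau,K)$ solve
\[
  W_{\tau\tau}=KW+\tfrac\kappa2W^3,\qquad W(0,K)=0,\qquad W_\tau(0,K)=1.
\]
By scaling, $W=\tau\,\omega(K\tau^2,\kappa\tau^4)$, where $\omega$ is holomorphic near $(0,0)$, real at real points, and $\omega(s,0)=\sinh\sqrt s/\sqrt s$.
Set
\[
  R=\log\omega(K\tau^2,\kappa\tau^4),\qquad \Lambda=\log\tau+R,\qquad P=R-KR_K.
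\]
The derivatives $\Lambda_\tau=\tau^{-1}+R_\tau$ and $\Lambda_K=R_K$ are single valued.
For a small fixed $\delta_0>0$, we work in
\[
  \mathcal R=\bigl\{(\tau,K)\in\mathbb C^2:\ 0<|\tau|<\delta_0,\ |K|<|\tau|^{-1/2}\bigr\},
  \qquad \mathcal R_+=\mathcal R\cap\bigl((0,\infty)\times\R\bigr).
\]

We say that a point of $\mathcal R$ has \emph{scale} $\rho$ if $\rho/100\le|\tau|\le100\rho$.
Such points lie in the polydisc $|\tau|\le100\rho$, $|K|\le10\rho^{-1/2}$.
On this polydisc the chain rule gives
\begin{equation}\label{eq:R}
\begin{gathered}
  |R|\le A\rho^{3/2},\qquad |R_\tau|\le A\rho^{1/2},\qquad |R_K|\le A\rho^2,\\
  |R_{\tau\tau}|\le A\rho^{-1/2},\qquad |R_{\tau K}|\le A\rho,\qquad |R_{KK}|\le A\rho^4,
\end{gathered}
\end{equation}
with a constant $A$ independent of $\rho$.
Suppose that two points of scale $\rho$ differ by $(\sigma,\chi)$, and let $[g]$ denote the difference of the values of $g$ at these points.
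Since the polydisc is convex,
\begin{equation}\label{eq:differences}
\begin{gathered}
  |[\Lambda_K]|\le A\bigl(\rho|\sigma|+\rho^4|\chi|\bigr),\qquad
  |[\Lambda_\tau]|\le A\bigl(\rho^{-2}|\sigma|+\rho|\chi|\bigr),\\
  |[P]|\le A\bigl(|\sigma|+\rho^3|\chi|\bigr).
\end{gathered}
\end{equation}
The differentials of these functions at a point of scale $\rho$ obey the same bounds.

\begin{lemma}\label{lem:chart}
The map $(\tau,K)\mapsto(u,u')=(\log2-2\Lambda,-2\Lambda_\tau)$ is a real analytic diffeomorphism from $\mathcal R_+$ onto an open subset of $\R^2$.
It satisfies
\begin{equation}\label{eq:energy}
  K=\tfrac14u'^2-\tfrac12\bigl(e^u+\kappa e^{-u}\bigr),
\end{equation}
and it transforms~\eqref{eq:pb} into
\begin{equation}\label{eq:system}
  \tau'=1-C(x)\Lambda_K(\tau,K),\qquad K'=C(x)\Lambda_\tau(\tau,K).
\end{equation}
Its image contains every point with $u$ sufficiently large and $u'<0$ at which the quantity~\eqref{eq:energy} satisfies $|K|\le e^{u/5}$.
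\end{lemma}

\begin{proof}
The first integral $W_\tau^2=1+KW^2+\kappa W^4/4$ can be written as
\[
  \Lambda_\tau^2=K+\tfrac12\bigl(e^u+\kappa e^{-u}\bigr),
\]
which is~\eqref{eq:energy}.
Differentiating it with respect to $\tau$ and $K$ yields
\[
  \Lambda_{\tau\tau}=-\tfrac12f(u),\qquad
  \Lambda_\tau\Lambda_{\tau K}-\Lambda_K\Lambda_{\tau\tau}=\tfrac12.
\]
Hence the Jacobian of the map is $2$.
The map is injective because~\eqref{eq:energy} determines $K$ and $\Lambda_\tau>0$ on $\mathcal R_+$.
Along a solution of~\eqref{eq:system}, the derivative of $\Lambda$ is $\Lambda_\tau$ and the derivative of $\Lambda_\tau$ is $(C-f(u))/2$.
This is~\eqref{eq:pb}.

For the last assertion, put $w=\sqrt2e^{-u/2}$.
When $u$ is large, the segment $[w/2,2w]\times\{K\}$ lies in $\mathcal R_+$ and contains a point where $W=w$.
At this point $-2\Lambda_\tau=u'$, by~\eqref{eq:energy} and the sign of $u'$.
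\end{proof}

These coordinates do not depend on $C$.
To leading order,~\eqref{eq:system} is $\tau'=1$, $K'=C/\tau$, so $K$ branches logarithmically where $\tau$ vanishes.
This is the familiar obstruction in the Painlev\'e test~\cite{ARS}.
We shall need a quantitative form of it for profiles that are not analytic.

In the rest of this section, $A$ and the constants in $O(\cdot)$ may depend on the devices under consideration.
They do not depend on the small length $\ell$ introduced next, or on the parameters $z,\xi,y$ used later.

\begin{lemma}\label{lem:large}
Let $u^\infty$ be the solution in Lemma~\ref{lem:real}\textup{(ii)} with $x_0=0$.
For small $x>0$, its Cauchy data have coordinates $(\tau^0(x),K^0(x))\in\mathcal R_+$, and
\[
  \tau^0(x)=x+O(x^3),\qquad |K^0(x)|\le A\log(1/x).
\]
For every small $\ell>0$ there are $r\in(0,\ell/100)$ and a holomorphic function $k$ on $\{|z|<r\}$ such that
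\begin{equation}\label{eq:k}
  k(0)=K^0(\ell),\qquad |k|\le A\log(1/\ell),\qquad |k'|\le A/\ell,
\end{equation}
and such that, for real $z$, the point $(\tau^0(\ell)+z,k(z))$ is real and represents the Cauchy data at $\ell$ of an admissible solution.
\end{lemma}

\begin{proof}
Near $0$, the function $u^\infty$ is convex and tends to $+\infty$, so it has negative derivative.
Along any solution, the quantity~\eqref{eq:energy} satisfies $K'=-Cu'/2$.
Therefore $|K|\le Au^\infty$ near $0$, and Lemma~\ref{lem:chart} applies.
We have $\tau^0\to0$ as $x\to0$ and $(\tau^0)'=1+O((\tau^0)^2)$, which gives the first assertions.

By Lemma~\ref{lem:real}, the admissible Cauchy data at $\ell$ form a real analytic curve.
Its tangent at the data of $u^\infty$ is spanned by $(\phi,\phi')(\ell)$, where $\phi\not\equiv0$ solves $\phi''=f'(u^\infty)\phi$ on $(0,L)$ with the homogeneous back condition.
Let $(\sigma,\chi)$ be the corresponding solution of the linearization of~\eqref{eq:system}, so that
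\[
  \phi=-2(\Lambda_\tau\sigma+\Lambda_K\chi),\qquad
  \phi'=-2(\Lambda_{\tau\tau}\sigma+\Lambda_{\tau K}\chi).
\]
As $x\to0$ we have $\Lambda_\tau\sim x^{-1}$, $\Lambda_{\tau\tau}\sim-x^{-2}$, $\Lambda_K\sim x^2/6$ and $\Lambda_{\tau K}\sim x/3$.
If $x^3|\chi|>7|\sigma|$ at a small $x$, then $\phi$ and $\phi'$ have the same sign there, contrary to~\eqref{eq:sign}.
Thus $x^3|\chi|\le7|\sigma|$, and in particular $\sigma\ne0$.

By~\eqref{eq:differences}, it follows that $|\sigma'|\le Ax|\sigma|$ and $|\chi'|\le Ax^{-2}|\sigma|$.
Hence $\sigma$ has a finite nonzero limit at $0$, and $|\chi/\sigma|\le A/x$.
The curve at $\ell$ is therefore locally the graph of a real analytic function $k$ with $|k'(0)|\le A/\ell$.
It remains to take $r$ small.
\end{proof}

\subsection{Complex solutions near blow-up}\label{subsec:complex}

Let
\[
  \mathbb S=\{z\in\mathbb C:|z|<r\}\setminus(-r,0].
\]
For $z\in\mathbb S$, let $(\tau,K)(x;z)$ be the solution of~\eqref{eq:system}, for real $x\le\ell$, with
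\[
  \tau(\ell;z)=\tau^0(\ell)+z,\qquad K(\ell;z)=k(z).
\]
Let $\mathcal U$ be the open set of those $z\in\mathbb S$ for which this solution exists on $[0,\ell]$ with values in $\mathcal R$, and put
\[
  X(z)=\bigl(\tau(0;z),K(0;z)\bigr),\qquad z\in\mathcal U.
\]
The map $X$ is holomorphic.
It is an immersion, because $\partial_z(\tau,K)$ solves a linear system and is nonzero at $\ell$.
We set $\tau^0(0)=0$.

\begin{lemma}\label{lem:apriori}
Let $\ell$ be small, and suppose that $(\tau,K)(\cdot\,;z)$ exists on $[x_0,\ell]\subset[0,\ell]$ with values in $\mathcal R$.
Then $|\tau|\le3\ell$, $\tau'=1+O(\ell^2)$, and
\begin{equation}\label{eq:position}
  |\tau(x;z)-\tau^0(x)-z|\le|z|/20.
\end{equation}
Let $\xi$ be the smallest point of $[x_0,\ell]$ at which $\Re\tau\ge0$, and put $\rho(x)=|x-\xi|+|\tau(\xi)|$.
Then
\begin{equation}\label{eq:scale}
  \rho/2\le|\tau|\le2\rho,\qquad |\tau'-1|\le A\rho^2,\qquad |K'|\le A/\rho
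  \qquad\text{on }[x_0,\ell].
\end{equation}
On $[\xi,\ell]$ one also has
\begin{equation}\label{eq:right}
\begin{gathered}
  \Im\tau=(1+O(\ell^2))\Im z,\qquad |\Im K|\le A|\Im z|/\rho,\\
  \partial_z\tau=1+O(\ell^2),\qquad |K|\le A\log(1/\rho).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Since $\tau'=1+O(|\tau|^2)$ and $|\tau(\ell)|\le1.1\ell$, we have $|\tau|\le3\ell$ and $\tau'=1+O(\ell^2)$.
In particular, $\Re\tau$ is increasing.
Either $\xi=x_0$, or $\tau(\xi)$ is purely imaginary.
In both cases
\[
  \rho/\sqrt2\le|\tau(\xi)+x-\xi|\le\rho\qquad\text{on }[x_0,\ell],
\]
and~\eqref{eq:scale} follows from~\eqref{eq:R} and~\eqref{eq:system}.
Integrating $|K'|\le A/\rho$ from $\ell$ gives the last bound in~\eqref{eq:right}.

The other estimates follow from one observation.
Let $\varrho$ be a positive affine function of slope one on $[x_1,\ell]$, with $\varrho(\ell)\le4\ell$.
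Suppose that
\begin{equation}\label{eq:backward-hyp}
  |\sigma'|\le A(\varrho|\sigma|+\varrho^4|\chi|),\qquad
  |\chi'|\le A(\varrho^{-2}|\sigma|+\varrho|\chi|),\qquad
  |\chi(\ell)|\le A|\sigma(\ell)|/\ell.
\end{equation}
Write $\bar\sigma(x)=\max_{[x,\ell]}|\sigma|$.
Gronwall's inequality gives $|\chi|\le A\bar\sigma/\varrho$, and hence $|\sigma'|\le A\varrho\bar\sigma$.
For small $\ell$, we conclude that
\begin{equation}\label{eq:backward}
  |\sigma(x)-\sigma(\ell)|\le A\ell^2|\sigma(\ell)|,\qquad
  |\chi(x)|\le A|\sigma(\ell)|/\varrho(x).
\end{equation}

By~\eqref{eq:differences} and~\eqref{eq:k}, the hypothesis~\eqref{eq:backward-hyp} holds on $[\xi,\ell]$, with $\varrho=\rho$, for $\partial_z(\tau,K)$.
It also holds for the difference between $(\tau,K)$ and its complex conjugate, which is the solution with parameter $\bar z$.
This proves~\eqref{eq:right}.

Finally, take $(\sigma,\chi)=(\tau-\tau^0,K-K^0)$ and $\varrho(x)=x$ on the set $x\ge4|z|$.
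As long as $|\sigma|\le2|z|$, both solutions have scale $x$, and~\eqref{eq:backward} gives $|\sigma-z|\le A\ell^2|z|$.
By continuity, this bound holds on the whole set.
On $x\le4|z|$ we have $|\sigma'|\le A\ell^2$, which contributes a further $O(\ell^2|z|)$.
This proves~\eqref{eq:position}.
\end{proof}

The next proposition is the only place where the Dini condition is used.

\begin{proposition}\label{prop:existence}
For $B\ge1$, let
\[
  \mathcal U^B=\bigl\{z\in\mathcal U:\ |K(0;z)|\le B\log(1/|\tau(0;z)|)\bigr\}.
\]
If $\ell$ is sufficiently small, depending on $B$, then $(0,r)\subset\mathcal U$ and $\mathcal U^B$ is relatively closed in $\mathbb S$.
If $C$ is right Dini at $0$, there is a $B$, independent of $\ell$, such that $\mathcal U^B=\mathbb S$ for all small $\ell$.
\end{proposition}

\begin{proof}
A bound $|K|\le A\log(1/|\tau|)$ with $|\tau|\le3\ell$ implies $|K|\le\frac12|\tau|^{-1/2}$ when $\ell$ is small.
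Together with a positive lower bound for $|\tau|$, it confines a solution to a compact subset of $\mathcal R$.
For $0<z<r$, the solution is real and $\tau\ge z/2$ by~\eqref{eq:position}.
Then~\eqref{eq:right} holds on every interval of existence, so $z\in\mathcal U$.

Let $z\in\mathcal U^B$, and apply Lemma~\ref{lem:apriori} with $x_0=0$.
On $[0,\xi]$ the function $\rho$ is decreasing, and
\[
  |K(x)|\le|K(0)|+A\log\bigl(\rho(0)/\rho(x)\bigr).
\]
With~\eqref{eq:right}, this gives $|K|\le AB\log(1/|\tau|)$ on $[0,\ell]$.
Moreover,
\[
  |\tau|\ge\tfrac14\operatorname{dist}\bigl(z,(-\infty,0]\bigr).
\]
This follows from~\eqref{eq:position} if $\Re z\ge0$, and from $|\tau|\ge|\tau(\xi)|/2\ge|\Im z|/4$ otherwise.
Hence, if points of $\mathcal U^B$ converge in $\mathbb S$, the corresponding solutions stay in one compact subset of $\mathcal R$.
They converge to a solution on $[0,\ell]$, and the limit point belongs to $\mathcal U^B$.

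Suppose now that $C$ has a Dini modulus $\varpi$ on $[0,\delta]$, with $\ell<\delta$, and let $z\in\mathcal U$.
By~\eqref{eq:R} and~\eqref{eq:scale},
\[
  K'=C(\xi)\frac{\tau'}\tau+O\Bigl(1+\frac{\varpi(|x-\xi|)}{|x-\xi|}\Bigr).
\]
The curve $\tau$ meets the imaginary axis at most once, so its argument changes by less than $2\pi$.
Integrating over $[0,\ell]$, and using~\eqref{eq:k}, $|\tau(\ell)|\ge\ell/2$ and $|\tau(0)|\le3\ell$, we obtain $|K(0)|\le B\log(1/|\tau(0)|)$ with $B$ independent of $\ell$ and $z$.
Thus $\mathcal U=\mathcal U^B$ is a nonempty open and closed subset of the connected set $\mathbb S$.
\end{proof}

For $0<z<r$, the point $X(z)$ represents admissible Cauchy data at $0$, and $u(0)\to+\infty$ as $z\downarrow0$.
By~\eqref{eq:energy} and~\eqref{eq:right}, applied after translating any $x_0\in[0,L)$ to the origin, we obtain
\begin{equation}\label{eq:q-asymptotics}
  q(x_0,v)>0,\qquad q(x_0,v)^2=2e^v+O(v)\qquad(v\to+\infty).
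\end{equation}
This requires only that $C$ be bounded.

We now define the action
\begin{equation}\label{eq:action}
  \Phi(z)=\int_0^zk(\zeta)\dd\zeta-\int_0^\ell C(x)\bigl(\log\tau+P(\tau,K)\bigr)\dd x,
  \qquad z\in\mathcal U.
\end{equation}
The logarithm is continuous in $x$ and takes its principal value at $x=\ell$.

\begin{lemma}\label{lem:action}
The function $\Phi$ is holomorphic on $\mathcal U$, is real on $(0,r)$, and satisfies
\begin{equation}\label{eq:primitive}
  \Phi'(z)=K(0;z)\,\partial_z\tau(0;z).
\end{equation}
If $\tau(\xi;z)=iy$ with $0<\xi<\ell$ and $y>0$, then
\begin{equation}\label{eq:im-action}
  \Im\Phi(z)=-\int_0^\xi C\,\Im(\log\tau+P)\dd x+O\bigl(y\log(1/y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions are clear from the definition.
We have $\log\tau+P=\Lambda-K\Lambda_K$, and~\eqref{eq:system} gives
\[
  C\,\partial_z(\Lambda-K\Lambda_K)
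  =C\Lambda_\tau\,\partial_z\tau-K\,\partial_z(C\Lambda_K)
  =(K\,\partial_z\tau)'.
\]
Integration over $[0,\ell]$ proves~\eqref{eq:primitive}.

If $\tau(\xi)=iy$, then $\Im z$ is comparable to $y$ by~\eqref{eq:right}.
The first integral in~\eqref{eq:action} therefore has imaginary part $O(y\log(1/\ell))$.
On $[\xi,\ell]$, the curve $\tau$ lies in the first quadrant and $0<\Im\log\tau\le Ay/\rho$.
There we also have $|\Im P|\le Ay$, by~\eqref{eq:right} and by~\eqref{eq:differences} applied to conjugate points.
These bounds give~\eqref{eq:im-action}.
\end{proof}

\subsection{Recovery of a layer at the gate}\label{subsec:local}

Consider two layered devices, with $C_1$ right Dini at $0$.
We distinguish the objects constructed above by the indices $1$ and $2$, and use the same $\ell$ and $r$ for both devices.
By Proposition~\ref{prop:existence}, we can choose $B$ and then $\ell$ so that $\mathcal U_1^B=\mathbb S$ and $\mathcal U_2^B$ is closed in $\mathbb S$.
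Set
\[
  D(x)=\int_0^x(C_1-C_2)\dd t,\qquad m(x)=\int_0^x|D|\dd t.
\]

The following lemma is the main estimate.
It shows that two solutions with the same data at the gate pass a singularity on the same side, as long as the first keeps a distance $m$ from it.
It also shows that the difference of their actions measures $D$.

\begin{lemma}\label{lem:comparison}
Let $\ell$ be small, and let $z_j\in\mathcal U_j$ satisfy $X_1(z_1)=X_2(z_2)$.
Suppose that $\tau_1(\xi;z_1)=iy$, where $0<\xi\le\ell/100$, $y>0$ and $m(\xi)\le y\le3\xi$.
Then $\Im z_2\ge y/2$, and
\begin{equation}\label{eq:comparison}
  \Im\bigl(\Phi_1(z_1)-\Phi_2(z_2)\bigr)=-\pi D(\xi)+O\bigl(y\log(1/y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
On $[0,\xi]$, put $\rho=\xi-x+y$ and $(\sigma,\chi)=(\tau_1-\tau_2,K_1-K_2)$.
These differences vanish at $0$.
A superscript $1$ will indicate evaluation along the first solution.
Then
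\[
  \sigma'=-D'\Lambda_K^1-C_2[\Lambda_K],\qquad
  \chi'=D'\Lambda_\tau^1+C_2[\Lambda_\tau].
\]
We remove $D'$ by setting
\[
  \tilde\sigma=\sigma+D\Lambda_K^1,\qquad
  \tilde\chi=\chi-D\Lambda_\tau^1,\qquad
  E=|\tilde\sigma|+\rho^3|\tilde\chi|.
\]
By~\eqref{eq:R} and~\eqref{eq:scale},
\[
  |(\Lambda_K^1)'|\le A\rho,\qquad |(\Lambda_\tau^1)'|\le A\rho^{-2},\qquad
  |\sigma|+\rho^3|\chi|\le E+A\rho^2|D|.
\]

On an initial interval where $|\sigma|\le\rho/4$, both solutions have scale $\rho$.
Since $\rho$ is decreasing,~\eqref{eq:differences} gives
\[
  E'\le|\tilde\sigma'|+\rho^3|\tilde\chi'|\le A\rho\,(|D|+E).
\]
Gronwall's inequality yields $E\le A\ell\,m(\xi)\le A\ell y$.
Consequently,
\begin{equation}\label{eq:forward}
  |\sigma|+\rho^3|\chi|\le A\ell y+A\rho^2|D|\le A\ell\rho.
\end{equation}
For small $\ell$, this improves the bound $|\sigma|\le\rho/4$, so~\eqref{eq:forward} holds on all of $[0,\xi]$.

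In particular, $\tau_2(\xi)=iy+O(\ell y)$.
Since $\tau_2'=1+O(\ell^2)$ and $y\le3\xi$, there is a point $\xi_2=\xi+O(\ell y)$ in $(0,\ell)$ with $\tau_2(\xi_2)=iy_2$ and $y_2=(1+O(\ell))y$.
Then~\eqref{eq:right} gives $\Im z_2\ge y/2$.

Put $g_j=\Im(\log\tau_j+P(\tau_j,K_j))$.
Between $\xi$ and $\xi_2$ we have $\Im\log\tau_2=\pi/2+O(\ell)$.
We may therefore replace $\xi_2$ by $\xi$ in~\eqref{eq:im-action} for the second device, with an error $O(y)$.
It also follows that $\log\tau_1-\log\tau_2$ is the principal logarithm of $\tau_1/\tau_2$ at $\xi$, and hence on $[0,\xi]$.
By~\eqref{eq:differences} and~\eqref{eq:forward},
\[
  |g_1-g_2|\le A\bigl(y/\rho+|D|\bigr)\qquad\text{on }[0,\xi].
\]
Since $m(\xi)\le y$, Lemma~\ref{lem:action} now gives
\begin{equation}\label{eq:almost}
  \Im\bigl(\Phi_1(z_1)-\Phi_2(z_2)\bigr)=-\int_0^\xi D'g_1\dd x+O\bigl(y\log(1/y)\bigr).
\end{equation}

To evaluate the integral, write $\tau_1=\lambda+e$ with $\lambda=x-\xi+iy$.
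By~\eqref{eq:scale}, we have $e(\xi)=0$, $|e'|\le A\rho^2$ and $|e|\le A\rho^3$.
Thus
\[
  g_1=\arg\lambda+\tilde g,\qquad
  \tilde g=\Im\bigl(\log(1+e/\lambda)+P^1\bigr),
\]
where $\arg\lambda=\pi+O(y/\rho)$, $|\tilde g'|\le A$ and $|\tilde g(\xi)|\le Ay$.
Hence
\[
  \int_0^\xi D'\arg\lambda\dd x=\pi D(\xi)+O\bigl(y\log(1/y)\bigr),
\]
and an integration by parts gives
\[
  \Bigl|\int_0^\xi D'\tilde g\dd x\Bigr|\le Ay+Am(\xi)\le Ay.
\]
Substitution in~\eqref{eq:almost} proves~\eqref{eq:comparison}.
\end{proof}

We use the identity principle in the following form.

\begin{lemma}\label{lem:curves}
Suppose that $X_1(a_n)=X_2(b_n)$, where $a_n\to a_*\in\mathcal U_1$, $a_n\ne a_*$, and $b_n\to b_*\in\mathcal U_2$.
Then, near $(a_*,b_*)$, the set $\{(z_1,z_2):X_1(z_1)=X_2(z_2)\}$ is the graph of a holomorphic function $z_2=\Theta(z_1)$.
\end{lemma}

\begin{proof}
Since $X_2$ is an immersion, there are holomorphic coordinates near $X_2(b_*)$ in which $X_2(z)=(z,0)$ for $z$ near $b_*$.
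Write $X_1=(\Theta,F)$ in these coordinates.
Then $F(a_n)=0$ for large $n$, so $F$ vanishes near $a_*$.
\end{proof}

\begin{proposition}\label{prop:local}
If $C_1$ is right Dini at $0$ and $q_1(0,\cdot)=q_2(0,\cdot)$, then $C_1=C_2$ almost everywhere on $(0,r/8)$.
\end{proposition}

\begin{proof}
Fix $\xi\in(0,r/8)$ with $m(\xi)>0$.
We shall prove that
\begin{equation}\label{eq:osgood}
  |D(\xi)|\le A\,m(\xi)\log\bigl(1/m(\xi)\bigr).
\end{equation}
Note that $m(\xi)\le A\xi^2\le\xi$.

\emph{Step 1: matching real solutions.}
For $0<z<r$, the admissible solution represented by $X_j(z)$ satisfies
\[
  \sqrt2e^{-u(0)/2}=W(X_j(z))\in[0.9z,1.1z],
\]
by~\eqref{eq:position}.
Hence, for every $z_1\in(0,r/2)$, there is a $z_2\in(0,r)$ with $z_1/2\le z_2\le2z_1$ that gives the same value of $u(0)$.
By hypothesis, the two solutions have the same Cauchy data at $0$, so $X_1(z_1)=X_2(z_2)$.
Letting $z_1\to\xi$ and applying Lemma~\ref{lem:curves} along a subsequence, we obtain a holomorphic germ $\Theta$ at the point $z_1=\xi$ with
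\[
  X_1=X_2\circ\Theta,\qquad \Theta(\xi)\in(0,r).
\]

\emph{Step 2: a path of complex parameters.}
By~\eqref{eq:position}, the number $t_0=\tau_1(\xi;\xi)$ lies in $[1.9\xi,2.1\xi]$.
Let $\gamma$ consist of the quarter circle about the origin from $t_0$ to $it_0$, followed by the segment from $it_0$ to $i\,m(\xi)$.
Suppose that $z_1\in\mathbb S$ and $\tau_1(\xi;z_1)\in\gamma$.
By~\eqref{eq:position}, the point $z_1$ is within $|z_1|/20$ of $\tau_1(\xi;z_1)-\tau_1^0(\xi)$.
Therefore
\[
  0.7\xi\le|z_1|\le3.4\xi,
\]
and $|\arg z_1|\le0.69\pi$ if $\tau_1(\xi;z_1)$ lies on the quarter circle.
If it lies on the segment, then $\Im z_1\ge m(\xi)/2$ by~\eqref{eq:right}.
Thus the preimage of $\gamma$ under $\tau_1(\xi;\cdot)$ is a compact subset of $\mathbb S$.
On this preimage $\partial_z\tau_1(\xi;\cdot)\ne0$, again by~\eqref{eq:right}.
It follows that $\gamma$ lifts to an injective path $z_1(t)$, $0\le t\le1$, with $z_1(0)=\xi$.

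\emph{Step 3: continuation of the matching.}
Suppose that $z_2\in\mathcal U_2$ and $X_2(z_2)=X_1(z_1(t))$ for some $t$.
Then $z_2\in\mathcal U_2^B$, because $z_1(t)\in\mathcal U_1^B$.
Estimate~\eqref{eq:position} at $x=0$, applied to both devices, gives
\[
  |z_2-z_1(t)|\le\tfrac2{19}|z_1(t)|.
\]
Hence $\xi/2\le|z_2|\le4\xi<r/2$, and $|\arg z_2|\le3\pi/4$ over the quarter circle.
Over the segment, Lemma~\ref{lem:comparison} gives $\Im z_2\ge m(\xi)/2$.
Since $\mathcal U_2^B$ is closed in $\mathbb S$, all such points $z_2$ lie in one compact subset of $\mathcal U_2$.

Assume that $\Theta$ has been continued along $z_1(t)$ for $t<t_*$, with values in $\mathcal U_2$.
Along some sequence $t_n\uparrow t_*$, its values converge in $\mathcal U_2$.
Lemma~\ref{lem:curves} gives a holomorphic function near $z_1(t_*)$ that agrees with the germ at $z_1(t_n)$ for large $n$.
Hence $\Theta$ continues along the whole path.

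\emph{Step 4: comparison of the actions.}
By~\eqref{eq:primitive} and $X_1=X_2\circ\Theta$, the function $\Phi_1-\Phi_2\circ\Theta$ has zero derivative along the path.
It is real at the initial point, and therefore also at the endpoint.
At the endpoint, Lemma~\ref{lem:comparison} applies with $y=m(\xi)$ and gives~\eqref{eq:osgood}.

Since $m'=|D|$, inequality~\eqref{eq:osgood} says that $\log\log(1/m)$ has bounded derivative on the part of $(0,r/8)$ where $m>0$.
As $m$ is continuous and $m(0)=0$, that part is empty.
Thus $D=0$ on $(0,r/8)$.
\end{proof}

\subsection{Contact data and layer stripping}\label{subsec:stripping}

The passage from Proposition~\ref{prop:local} to the whole device is a continuous layer stripping argument, as in~\cite[Section~5.3]{CJLT}.
In that paper each new layer is recovered under an ordering hypothesis, which is not needed here.

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
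By analyticity,~\eqref{eq:data-layered} holds on $\R$.
Hence $Q_1=Q_2+c$ for a constant $c$.
The gate condition and~\eqref{eq:q-asymptotics} give
\[
  V=V_{\mathrm o,j}+\alpha_jQ_j+\log(Q_j^2/2)+O\bigl(Q_j^{-2}\log Q_j\bigr)
  \qquad(V\to+\infty).
\]
Subtracting the two expansions, we find that
\[
  0=(\alpha_1-\alpha_2)Q_2+(V_{\mathrm o,1}-V_{\mathrm o,2}+\alpha_1c)+\frac{2c}{Q_2}
  +O\bigl(Q_2^{-2}\log Q_2\bigr)
\]
as $Q_2\to\infty$.
Therefore $\alpha_1=\alpha_2$, $c=0$ and $V_{\mathrm o,1}=V_{\mathrm o,2}$.
It follows that $q_1(0,\cdot)=q_2(0,\cdot)$.

Put $L_*=\min(L_1,L_2)$.
Suppose that $0\le x<L_*$ and that $C_1=C_2$ almost everywhere on $(0,x)$.
The admissible solutions of the two devices with $u(0)=v$ then agree on $[0,x]$.
By Lemma~\ref{lem:real}, their common value at $x$ ranges over an open interval as $v$ varies.
Analyticity gives
\begin{equation}\label{eq:transport}
  q_1(x,\cdot)=q_2(x,\cdot)\qquad\text{on }\R.
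\end{equation}
Proposition~\ref{prop:local}, with the origin moved to $x$, extends the equality of the profiles beyond $x$.
The supremum of such $x$ is therefore $L_*$.
Thus $C_1=C_2$ almost everywhere on $(0,L_*)$, and~\eqref{eq:transport} holds for all $x<L_*$.
If $L_*=\infty$, we are done.

Suppose that $L_j=L_*<L_i$.
For any $v\in\R$, take the admissible solution of the $i$-th device with $u(L_*)=v$, and continue it slightly to the left of $L_*$.
By~\eqref{eq:transport}, it is also admissible for the $j$-th device.
Hence
\[
  v\cos\beta_j-q_i(L_*,v)\sin\beta_j=b_j\qquad(v\in\R),
\]
which contradicts~\eqref{eq:q-asymptotics}.
So $L_1=L_2$.
Finally, Cauchy data at $L_*$ that satisfy one back condition generate a solution slightly to the left of $L_*$.
By~\eqref{eq:transport}, they satisfy the other back condition as well.
\end{proof}

\section{Uniqueness from finitely many electrodes}\label{sec:electrodes}

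We turn to Theorem~\ref{thm:electrodes} and Corollary~\ref{cor:configurations}.
Subsection~\ref{subsec:energy} expresses the capacitance through a free energy and expands its first variation.
Subsection~\ref{subsec:imaginary} recovers the profile from imaginary voltages.
Subsection~\ref{subsec:separating} constructs separating electrode systems.

The argument represents the data as the Laplace transform of a measure whose leading term is the unknown.
In this respect it resembles Simon's $A$-amplitude representation of the Weyl function~\cite{Simon}.

\subsection{The free energy and its tree expansion}\label{subsec:energy}

By Stampacchia's truncation estimate~\cite{Stampacchia}, the Green operator is bounded from $L^p(\Omega)$ to $L^\infty(\Omega)$ for sufficiently large finite $p$.
It is therefore an integral operator.
Its kernel $G(x,x')$ is symmetric, and it is nonnegative by the maximum principle.
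The same estimate and the maximum principle show that the function $\psi$ in~\eqref{eq:psi} is bounded.

We treat both carriers at once.
Let $Y=S\times\{1,-1\}$, with Lebesgue measure on each copy of $S$, and write its points as $y=(x,\sigma)$.
Define $H:Y\to\R^N$ and the weights $\nu_V$ by
\begin{equation}\label{eq:weights}
\begin{gathered}
  H(x,1)=h(x),\qquad H(x,-1)=\theta-h(x),\\
  \nu_0(x,1)=e^{\psi(x)},\qquad \nu_0(x,-1)=\kappa e^{-\psi(x)},\qquad
  \nu_V=\nu_0\,e^{V\cdot H}.
\end{gathered}
\end{equation}
With $u=\psi+V\cdot h+w$, equation~\eqref{eq:pb-d} becomes
\begin{equation}\label{eq:w}
  w\in H^1_D,\qquad
  a(w,\varphi)+\int_Y\sigma\nu\,e^{\sigma w}\varphi\dd y=0\quad(\varphi\in H^1_D),
\end{equation}
for $\nu=\nu_V$.

\begin{lemma}\label{lem:energy}
For each nonnegative $\nu\in L^\infty(Y)$, equation~\eqref{eq:w} has exactly one bounded solution.
Set
\[
  Z[\nu]=e^{\sigma w},\qquad
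  \mathcal F(\nu)=\tfrac12a(w,w)+\int_Y\nu\,Z[\nu]\dd y.
\]
For two such weights $\nu^1$ and $\nu^2$,
\begin{equation}\label{eq:variation}
  \mathcal F(\nu^1)-\mathcal F(\nu^2)
  =\int_0^1\!\!\int_Y(\nu^1-\nu^2)\,Z[s\nu^1+(1-s)\nu^2]\dd y\dd s.
\end{equation}
The function $V\mapsto\mathcal F(\nu_V)$ is real analytic on $\R^N$, and
\begin{equation}\label{eq:c-F}
  \mathsf c(V)=a(h_1,h_1)+\partial_{V_1}^2\mathcal F(\nu_V).
\end{equation}
\end{lemma}

\begin{proof}
Extend $\nu_\pm=\nu(\cdot,\pm1)$ by zero to $\Omega$.
The functions $-G\nu_+\le0\le G\nu_-$ are a subsolution and a supersolution, which gives existence.
Uniqueness follows from the monotonicity of the nonlinearity.

The equation can be written as $w+G(\nu_+e^w-\nu_-e^{-w})=0$ in $L^\infty(\Omega)$.
Its derivative in $w$ has the form $I+Gp$, with a bounded multiplier $p\ge0$.
This operator is invertible on $L^\infty(\Omega)$, by the Lax--Milgram theorem and the maximum principle for $-\operatorname{div}(\epsilon\nabla)+p$.
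Hence $w$ depends analytically on $\nu$ in $L^\infty$, and then also in $H^1_D$.

By~\eqref{eq:w}, the terms containing the variation of $w$ cancel in the derivative of $\mathcal F$.
Thus
\[
  \mathcal F'(\nu)\dot\nu=\int_Y\dot\nu\,Z[\nu]\dd y,
\]
which implies~\eqref{eq:variation}.
Since $\theta_1=0$, it also gives
\[
  \partial_{V_1}\mathcal F(\nu_V)=\int_S\bigl(e^u-\kappa e^{\theta\cdot V-u}\bigr)h_1\dd x.
\]
As $a(w,h_1)=0$, formula~\eqref{eq:c-F} follows from~\eqref{eq:capacitance-d}.
\end{proof}

For a complex weight $\nu\in L^\infty(Y)$, put
\[
  \|\nu\|_*=\operatorname*{ess\,sup}_{x\in\Omega}\int_YG(x,x')\,|\nu(y')|\dd y'.
\]
For $n\ge1$, define
\[
  T_n(y_0,\dots,y_n)=\frac1{n!}\sum_{\mathcal T}\ \prod_{\{i,j\}\in\mathcal T}
  \bigl(-\sigma_i\sigma_jG(x_i,x_j)\bigr),
\]
where $\mathcal T$ runs over the trees with vertex set $\{0,\dots,n\}$.
The next lemma is the classical tree expansion for a mean field equation.

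\begin{lemma}\label{lem:trees}
If $\|\nu\|_*\le1/4$, then, for almost every $y_0$,
\begin{equation}\label{eq:tree-bound}
  \sum_{n\ge1}\int_{Y^n}|T_n(y_0,\dots,y_n)|\prod_{i=1}^n|\nu(y_i)|\dd y_1\cdots\dd y_n\le\frac12.
\end{equation}
If in addition $\nu\ge0$, then
\begin{equation}\label{eq:tree-series}
  Z[\nu](y_0)=1+\sum_{n\ge1}\int_{Y^n}T_n(y_0,\dots,y_n)\prod_{i=1}^n\nu(y_i)\dd y_1\cdots\dd y_n.
\end{equation}
\end{lemma}

\begin{proof}
Root each tree at $0$ and integrate out its leaves one at a time.
Each integration contributes at most $1/4$.
By Cayley's formula, the left side of~\eqref{eq:tree-bound} is at most $t-1$, where
\[
  t=\sum_{n\ge0}\frac{(n+1)^{n-1}}{n!}\,4^{-n}.
\]
Sorting the trees by height shows that $t$ is the increasing limit of the sequence $t_0=1$, $t_{i+1}=e^{t_i/4}$.
Since $e^{3/8}<3/2$, we have $t\le3/2$.

Let $Z$ denote the right side of~\eqref{eq:tree-series}.
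Removing the root splits a tree into an unordered family of rooted trees.
By absolute convergence, this gives
\[
  Z(y)=\exp\Bigl(-\sigma\int_YG(x,x')\,\sigma'\nu(y')Z(y')\dd y'\Bigr).
\]
Hence $w(x)=-\int_YG(x,x')\sigma'\nu(y')Z(y')\dd y'$ is a bounded solution of~\eqref{eq:w}, and $Z=Z[\nu]$ by uniqueness.
\end{proof}

For complex weights with $\|\nu\|_*\le1/4$, we take~\eqref{eq:tree-series} as the definition of $Z[\nu]$.

\subsection{Recovery from imaginary voltages}\label{subsec:imaginary}

\begin{proof}[Proof of Theorem~\ref{thm:electrodes}]
We first reduce cases (i) and (ii) to case (iii).
In case (i), take $V^0=-te_1$.
In case (ii), take $V^0=-te_N$, so that $V^0\cdot h=-th_N$ and $V^0\cdot(\theta-h)=-t(1-h_N)$.
In either case, the function to which $G$ is applied in~\eqref{eq:depletion} is bounded uniformly in $t\ge0$ and tends to zero pointwise as $t\to\infty$.
Since $G:L^p\to L^\infty$ is bounded for some finite $p$, condition~\eqref{eq:depletion} holds for large $t$.

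Let $\nu_V^j$ be the weights~\eqref{eq:weights} of the two devices.
Condition~\eqref{eq:depletion} says that $\|\nu_{V^0}^j\|_*<1/4$.
As $H$ is bounded, this inequality persists for $V$ in a real ball $\mathcal B$ about $V^0$.
It then holds on the tube $\mathcal B+i\R^N$, because $|\nu_V^j|=\nu^j_{\Re V}$.
By Lemma~\ref{lem:trees}, the function
\[
  \mathcal D(V)=\int_0^1\!\!\int_Y(\nu_V^1-\nu_V^2)\,Z[s\nu_V^1+(1-s)\nu_V^2]\dd y\dd s
\]
is holomorphic on this tube.
On $\mathcal B$ it equals $\mathcal F(\nu_V^1)-\mathcal F(\nu_V^2)$, by~\eqref{eq:variation}.
The equality~\eqref{eq:data-d} extends to $\R^N$ by analyticity.
Hence~\eqref{eq:c-F} and the identity principle give
\begin{equation}\label{eq:second-derivative}
  \partial_{V_1}^2\mathcal D=0\qquad\text{on }\mathcal B+i\R^N.
\end{equation}

Put $g=\nu^1_{V^0}-\nu^2_{V^0}$ and $\nu^{(s)}=s\nu_{V^0}^1+(1-s)\nu_{V^0}^2$.
Let $\mu_0$ be the image of the measure $g\dd y$ under $H$.
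For $n\ge1$, let $\mu_n$ be the image of the measure on $Y^{n+1}$ with density
\[
  g(y_0)\,T_n(y_0,\dots,y_n)\int_0^1\prod_{i=1}^n\nu^{(s)}(y_i)\dd s
\]
under the map $(y_0,\dots,y_n)\mapsto H(y_0)+\dots+H(y_n)$.
By~\eqref{eq:tree-bound}, the total variations satisfy
\begin{equation}\label{eq:variation-bound}
  \sum_{n\ge1}\|\mu_n\|\le\tfrac12\|g\|_{L^1(Y)}.
\end{equation}
Thus $\mu=\sum_{n\ge0}\mu_n$ is a finite signed measure on $\R^N$, and
\[
  \mathcal D(V^0+i\eta)=\int_{\R^N}e^{i\eta\cdot\lambda}\dd\mu(\lambda),\qquad\eta\in\R^N.
\]

By~\eqref{eq:second-derivative}, the tempered distribution $\lambda_1^2\mu$ has zero Fourier transform.
Hence $\mu$ vanishes on $\{\lambda_1\ne0\}$.
The measure $\mu_0$ is carried by this set, because $H_1(x,\sigma)=\sigma h_1(x)\ne0$.
It follows from~\eqref{eq:variation-bound} that
\begin{equation}\label{eq:half}
  \|\mu_0\|\le\tfrac12\|g\|_{L^1(Y)}.
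\end{equation}

On the other hand, $h$ is separating and the sign of $H_1$ determines $\sigma$.
So the continuous map $H$ is injective on a subset of $Y$ of full measure.
The positive and negative parts of $g\dd y$ are carried by disjoint $\sigma$-compact subsets of that set.
Their images are disjoint Borel sets, and therefore $\|\mu_0\|=\|g\|_{L^1(Y)}$.
With~\eqref{eq:half}, this forces $g=0$.
Thus $\psi_1=\psi_2$ in $S$.
Testing~\eqref{eq:psi} with $\varphi\in C_c^\infty(S)$ gives $C_1=C_2$.
\end{proof}

\subsection{Separating electrode systems}\label{subsec:separating}

The planar case is a univalence statement of Rad\'o--Kneser--Choquet type; compare~\cite{AN} for Dirichlet data.
We give a proof for the mixed boundary conditions used here.

\begin{lemma}\label{lem:planar}
In the setting of Corollary~\ref{cor:configurations}\textup{(b)}, one has $0<h_j<1$, and $h$ is injective on $\Omega$.
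\end{lemma}

\begin{proof}
The bounds follow from the strong maximum principle.
Let $v$ be a nontrivial linear combination of $h_1$ and $h_2$.
Let $v^*\in H^1(\Omega)$ be its stream function, defined up to a constant by $\nabla v^*=\epsilon(-\partial_2v,\partial_1v)$.
We claim that $F=v+iv^*$ is injective.

The function $v$ is constant on each of the three contacts.
The function $v^*$ solves $\operatorname{div}(\epsilon^{-1}\nabla v^*)=0$, and its trace is constant on each of the three insulated arcs.
By boundary regularity for the Dirichlet problem, these constant values are attained continuously on the open arcs.

The map $F$ is nonconstant and quasiregular.
By the Stoilow factorization~\cite[Section~5.5]{AIM}, it has the form $F=J\circ\chi$.
Here $\chi$ is a quasiconformal map of $\Omega$ onto the upper half-plane, extending to a homeomorphism of the closures in the Riemann sphere, and $J$ is holomorphic.
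We have $\int|J'|^2=\int_\Omega\det DF<\infty$.
Normalize $\chi$ so that the endpoints of the arcs go to real points $\zeta_1<\dots<\zeta_6$.

By Schwarz reflection, $J$ extends holomorphically across each of the six open arcs.
The function $J'^2$ is nonpositive on the contacts and nonnegative on the other arcs.
It therefore extends holomorphically to $\mathbb C\setminus\{\zeta_1,\dots,\zeta_6\}$, and it is $O(\zeta^{-4})$ at infinity.
Being integrable, it has at most simple poles.
Hence
\[
  J'(\zeta)^2=\frac{p(\zeta)}{\prod_{i=1}^6(\zeta-\zeta_i)},
\]
where $p\not\equiv0$ is a real polynomial of degree at most two that does not change sign on $\R$.
A nonreal zero of $p$ would have even order and would occur together with its conjugate, which is impossible.
Thus $p$ is constant or has a double real zero $\zeta_0$.
In the first case, put $\zeta_0=\infty$.

If $\zeta_0\notin[\zeta_1,\zeta_6]$, then $\zeta_0$ is a zero of $\mathrm dJ$ on the open arc containing $\infty$.
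We then change $\chi$ by a M\"obius map so that $\infty$ lies on another open arc.
We may therefore assume that $\zeta_1\le\zeta_0\le\zeta_6$.

Let $J_0$ be the Schwarz--Christoffel map with $J_0'=\prod_{i=2}^5(\zeta-\zeta_i)^{-1/2}$.
It maps the upper half-plane conformally onto a rectangle.
For a constant $c\ne0$,
\[
  \frac{J'}{J_0'}=c\,\frac{\zeta-\zeta_0}{(\zeta-\zeta_1)^{1/2}(\zeta-\zeta_6)^{1/2}}.
\]
Since $0<\arg(\zeta-\zeta_1)\le\arg(\zeta-\zeta_0)\le\arg(\zeta-\zeta_6)<\pi$, the last fraction has positive real part.
Thus the derivative of $c^{-1}J\circ J_0^{-1}$ has positive real part on a convex domain.
Integration along segments shows that this map is injective, which proves the claim.

Finally, suppose that $h(x)=h(x')$.
The condition $v^*(x)=v^*(x')$ is one linear equation for the two coefficients of $v$, so it holds for some nontrivial $v$.
For this $v$ we have $F(x)=F(x')$, and hence $x=x'$.
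\end{proof}

In higher dimensions we use the fact that solutions with boundary values supported in an open patch separate interior points.
This is the injectivity of the Poisson embedding of Lassas, Liimatainen and Salo~\cite{LLS}.
We show that $d+1$ such solutions already separate almost all points.

\begin{lemma}\label{lem:generic}
In the setting of Corollary~\ref{cor:configurations}\textup{(c)}, there are nonzero nonnegative functions $g_j\in C_c^\infty(\Gamma_j)$, $1\le j\le d+1$, whose $\epsilon$-harmonic extensions form a separating electrode system.
\end{lemma}

\begin{proof}
Write $h^g$ for the solution of $\operatorname{div}(\epsilon\nabla h^g)=0$ with boundary value $g$.
Let
\[
  M_0=\{(x,x')\in\Omega\times\Omega:x\ne x'\},\qquad
  F_g(x,x')=h^g(x)-h^g(x').
\]
For each $j$, fix a nonempty open set $\Gamma_j'\Subset\Gamma_j$.
Let $\mathcal K_j$ be the cone of nonnegative smooth functions on $\partial\Omega$ supported in $\overline{\Gamma_j'}$.
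It is a complete metric space in the $C^\infty$ topology.

For each $(x,x')\in M_0$ there is a $g\in\mathcal K_j$ with $F_g(x,x')\ne0$.
Otherwise $G(x,\cdot)-G(x',\cdot)$ would have zero Cauchy data on $\Gamma_j'$.
By unique continuation it would vanish on the connected set $\Omega\setminus\{x,x'\}$, contrary to its singularity at $x$.

Suppose that $M_{j-1}\subset M_0$ is empty or a smooth submanifold of dimension $2d-j+1$.
Let $\mathcal E\subset M_{j-1}$ be compact.
Consider the set of $g\in\mathcal K_j$ for which the restriction of $F_g$ to $M_{j-1}$ has no critical zero in $\mathcal E$.
This set is open.

It is also dense.
Indeed, by compactness there are $\gamma_1,\dots,\gamma_l\in\mathcal K_j$ such that the functions $F_{\gamma_i}$ have no common zero in a neighborhood of $\mathcal E$.
For any $g\in\mathcal K_j$, the function $F_g+\sum t_iF_{\gamma_i}$ is then a submersion in the parameters $t\in(0,1)^l$ on this neighborhood.
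By Sard's theorem, $g+\sum t_i\gamma_i$ has the required property for almost every $t$.

Exhaust $M_{j-1}$ by countably many compact sets.
Baire's theorem gives a nonzero $g_j\in\mathcal K_j$ such that $0$ is a regular value of $F_{g_j}$ on $M_{j-1}$.
Then $M_j=M_{j-1}\cap\{F_{g_j}=0\}$ is empty or a smooth submanifold of dimension $2d-j$.

After $d+1$ steps, $M_{d+1}$ is the set of pairs $x\ne x'$ with $h(x)=h(x')$, where $h_j=h^{g_j}$.
It is empty or has dimension $d-1$.
Its projection to the first factor therefore has measure zero, and $h$ is injective outside this projection.
Each $h_j$ is positive by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:configurations}]
In case (a), $\epsilon h_1'$ is a nonzero constant, so $h_1$ is strictly monotone.
Cases (b) and (c) are Lemmas~\ref{lem:planar} and~\ref{lem:generic}.
Adding components to $h$ preserves injectivity.
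The uniqueness assertion now follows from Theorem~\ref{thm:electrodes}.
\end{proof}

\end{document}
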